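# Nested Intervals for a Short Linearizability Proof of the Timestamped Stack

Claude

*Autonomous unpublished manuscript*

**Abstract.** The timestamped stack is a standard hard case for linearizability proofs, because the order in which its operations take effect depends on the future of the execution. We give a short, self-contained proof for the full algorithm verified by Domínguez and Nanevski, with interval timestamps, elimination and unlinking. The proof rests on one property that does not mention timestamps: a node inserted after the push of $x$ returns, and before the pop of $x$ is called, is removed before $x$. This property yields explicit linearization points, namely the endpoints of connected components in a growing union of intervals. Atomic and interval timestamps are handled together, and elimination pairs need no separate stage. The argument also extends to pops that report an empty stack.

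## 1 Introduction

Linearizability [8] requires each operation of a concurrent data structure to appear to take effect at one instant between its call and its return. Running the operations sequentially in the order of these *linearization points* (LPs) must reproduce their outputs.

For many algorithms, the LP is the execution of a particular line of code. When it depends on later behavior, it is often easier to prove properties of whole histories, and to show separately that these properties imply linearizability. Henzinger et al. [7] developed this approach for queues.

The *timestamped stack* (TS-stack) of Dodds, Haas and Kirsch [3] has been difficult for both approaches. The original proof combines a machine-checked stack theorem with the construction of an auxiliary order between pushes and pops. Bouajjani et al. [2] give a simulation proof for the variant with atomic timestamps. Domínguez and Nanevski [4] axiomatize visibility and separability relations. They verify the axioms for atomic timestamps, lift the result to interval timestamps by extending the timestamp order, and then restore the elimination pairs by induction.

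This paper reproves their main theorem, the linearizability of the interval TS-stack, by a direct construction. A value is certainly in the stack from the return of its push to the call of its pop. Draw these intervals on the time line one by one, in the order in which the values are removed. After drawing the interval of $x$, place the push and the pop of $x$ at the two ends of the connected piece that contains it. Pieces only grow and merge, so any two are nested or disjoint, which is the LIFO discipline. It remains only to check that the two ends lie within the two operations.

The contributions are: (1) a criterion for stack linearizability whose proof is the construction above (Section 3); (2) a verification of the criterion for the TS-stack that examines a single scan of a single pop (Section 4); and (3) an extension to the emptiness check, which [4] omits (Appendix A). The facts we prove about the code have close counterparts in earlier work, as Section 5 explains. The simplification lies in showing that they already suffice. No result of the cited papers is assumed.

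## 2 The Timestamped Stack and its Executions

Figure 1 shows the algorithm of [4, Appendix B]. We omit its ghost identifiers and give the name `compress` to an unlinking loop that occurs twice.

```
 1 proc push(v)
 2   n = pools[TID].insert(v)
 3   ts = newTimestamp()
 4   n.stamp = ts

 5 proc pop()
 6   sTime = newTimestamp()
 7   repeat v = tryRem(sTime) until v ≠ ⊥
 8   return v

 9 proc tryRem(sTime)
10   chosen = null; maxT = -∞
11   for each P in pools
12     (n, t) = P.getYoungest()
13     if n ≠ null
14       ts = n.stamp
15       if sTime <T ts: return P.remove(t, n)
16       if maxT <T ts: { chosen = n; maxT = ts; chPool = P; chTop = t }
17   if chosen ≠ null: return chPool.remove(chTop, chosen)
18   return ⊥

19 proc newTimestamp()
20   a = TS; pause(); b = TS
21   if a ≠ b: return [a, b-1]
22   if CAS(TS, a, a+1): return [a, a]
23   return [a, TS-1]

   // Methods of a pool; each pool has its own pointer top.
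24 proc insert(v)
25   n = Node{val: v, stamp: ∞, next: top, taken: false}
26   top = n                                       // links n
27   compress(n); return n

28 proc getYoungest()
29   t = top; n = t
30   while n.taken
31     if n.next = n: return (null, t)
32     n = n.next
33   return (n, t)

34 proc remove(t, n)
35   if not CAS(n.taken, false, true): return ⊥    // success takes n
36   CAS(top, t, n)
37   if t ≠ n: t.next = n
38   compress(n); return n.val

39 proc compress(n)
40   m = n.next
41   while m.next ≠ m and m.taken: m = m.next
42   n.next = m
```
**Figure 1.** The TS-stack. `TID` identifies the running thread, and $\bot$ is not a value that can be pushed.

Each thread owns a *pool*, a list into which only that thread inserts. Initially `top` points to a sentinel whose `taken` flag is set and whose `next` field points to itself. A push *links* a node (line 26) and then stamps it. A pop scans the pools for a node with a large stamp and tries to *take* it (line 35). Line 15 cuts the scan short when it finds a node stamped later than the pop itself.

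Timestamps are integer intervals generated from a counter `TS`, initially $0$. They are compared by
$$[a,b] <_T [c,d] \iff b<c,$$
with $-\infty$ and $\infty$ added as least and greatest elements. In the *atomic* variant, `newTimestamp` is a single fetch-and-increment of `TS`, and we identify its result $a$ with $[a,a]$.

As in [4], an execution is a finite interleaving of atomic steps, and nodes are not reused. We number the steps by integers and identify each step with its time. Calls and returns of pushes and pops count as steps of their own. They can be inserted next to an operation's first and last instructions without changing which operations overlap. We write $\mathit{call}(e)$ and $\mathit{ret}(e)$ for these steps of operation $e$, with $\mathit{ret}(e)=\infty$ if $e$ is pending.

An execution is *linearizable* if its returned operations, together with some of its pending ones, can be linearly ordered so that:

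- $e$ precedes $e'$ whenever $\mathit{ret}(e)<\mathit{call}(e')$; and
- running them in this order on an initially empty sequential stack gives each returned operation its actual output.

The first condition holds automatically if the order comes from distinct real numbers, the LPs, each lying between the call and the return of its operation.

## 3 Axiomatizing LIFO by Links and Takes

### 3.1 The Axioms

This section applies to an execution of any stack implementation. Suppose we are given a finite set of *nodes*. Each node $x$ has a push $u_x$ and an internal step $\mathit{link}(x)$ of that push. A node may be *taken*, in which case it also has a pop $o_x$ and an internal step $\mathit{take}(x)$ of that pop. For an untaken node we put $\mathit{call}(o_x)=\mathit{take}(x)=\infty$.

**(A1) Matching.** Distinct nodes have distinct pushes, and distinct taken nodes have distinct pops. Every node has $\mathit{link}(x)<\mathit{take}(x)$. Every returned push is some $u_x$. Every returned pop is some $o_x$ and outputs the input of $u_x$.

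**(A2) LIFO.** For every taken node $x$ and every node $y$,
$$\mathit{ret}(u_x)<\mathit{link}(y)<\mathit{call}(o_x)\implies \mathit{take}(y)<\mathit{take}(x).$$

### 3.2 Linearization Points from Nested Intervals

**Theorem 3.1.** *An execution that satisfies (A1) and (A2) is linearizable.*

*Proof.* Discard every untaken node whose push is pending. This preserves the axioms. List the remaining nodes as $x_1,\dots,x_n$: first the taken ones by increasing take time, then the untaken ones by decreasing link time. Write $u_k,o_k,\mathit{link}_k,\mathit{take}_k$ for the data of $x_k$. We linearize all the $u_k$, and the $o_k$ of the taken nodes. By (A1), these include all returned operations.

*The intervals.* Let $I_k=[l_k,r_k]$, where
$$l_k=\min(\mathit{ret}(u_k),\mathit{take}_k),\qquad r_k=\max(l_k,\mathit{call}(o_k)).$$
If $\mathit{ret}(u_k)<\mathit{call}(o_k)$, then $I_k=[\mathit{ret}(u_k),\mathit{call}(o_k)]$, which is a half-line when $x_k$ is untaken. Otherwise $u_k$ and $o_k$ overlap (they form an *elimination pair*), and $I_k$ is a single point. In both cases,
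$$\mathit{link}_k<l_k\le \mathit{ret}(u_k),\qquad \mathit{call}(o_k)\le r_k\le \mathit{take}_k. \tag{1}$$

We claim that
$$\mathit{link}_k\notin I_1\cup\dots\cup I_k. \tag{2}$$
By (1), $\mathit{link}_k\notin I_k$. Suppose $\mathit{link}_k\in I_j$ with $j<k$. The endpoints of $I_j$ are not link steps, so $\mathit{ret}(u_j)<\mathit{link}_k<\mathit{call}(o_j)$. If $x_j$ is taken, (A2) gives $\mathit{take}_k<\mathit{take}_j$. If $x_j$ is untaken, then so is $x_k$, and $\mathit{link}_j<\mathit{link}_k$. Both conclusions contradict the order of the list.

*The points.* Define
$$J_k=[p_k,q_k]=\text{the connected component of } I_1\cup\dots\cup I_k \text{ that contains } I_k.$$
For $j<k$, the interval $J_j$ is a connected subset of $I_1\cup\dots\cup I_k$. It is therefore contained in $J_k$ or disjoint from it.

To break ties, put $\varepsilon=1/(2n+1)$ and widen $J_k$ to
$$W_k=[p_k-k\varepsilon,\ q_k+k\varepsilon].$$
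The finite endpoints of the $J_k$ are integers and move by less than $1/2$. Hence disjoint intervals stay disjoint, while nested intervals stay nested and no longer share a finite endpoint. The LP of $u_k$ is the left end of $W_k$. If $x_k$ is taken, the LP of $o_k$ is the right end.

*Each point lies in its operation.* By (1), $\mathit{link}_k$ is to the left of $l_k\in J_k$, and by (2) it is outside $J_k$. Thus
$$\mathit{call}(u_k)<\mathit{link}_k<p_k\le l_k\le \mathit{ret}(u_k). \tag{3}$$
The right end $q_k$ equals $r_j$ for some $j\le k$. If $x_k$ is taken, then (1) and the order of the list give
$$\mathit{call}(o_k)\le r_k\le q_k=r_j\le \mathit{take}_j\le \mathit{take}_k<\mathit{ret}(o_k). \tag{4}$$
Since finite times are integers, moving $p_k$ left and $q_k$ right by less than $1/2$ keeps them within their operations.

*The order is sequentially sound.* Run the operations in LP order. We show by induction that each $o_k$ removes the entry pushed by $u_k$. When $o_k$ is reached, that entry is present, since earlier pops removed their own entries. If a push $u_j$ came between $u_k$ and $o_k$, then $W_j$ starts strictly inside $W_k$, and so it also ends strictly inside $W_k$. In particular $I_j$ is bounded, so $x_j$ is taken, and $o_j$ has already removed its entry. The entry of $u_k$ is therefore on top. By (A1), its value is the actual output of $o_k$ if $o_k$ has returned. ∎

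**Example.** Consider the following times.

| $k$ | $\mathit{call}(u_k)$ | $\mathit{link}_k$ | $\mathit{ret}(u_k)$ | $\mathit{call}(o_k)$ | $\mathit{take}_k$ | $I_k$ | $J_k$ |
|---|---|---|---|---|---|---|---|
| 1 | 1 | 2 | 5 | 8 | 12 | $[5,8]$ | $[5,8]$ |
| 2 | 3 | 4 | 6 | 7 | 13 | $[6,7]$ | $[5,8]$ |
| 3 | 9 | 10 | 11 | $\infty$ | $\infty$ | $[11,\infty)$ | $[11,\infty)$ |

The resulting order is $u_2,u_1,o_1,o_2,u_3$. Both pops precede $u_3$, although they take their nodes after $u_3$ has returned. Exchanging the two takes would reverse the order of the first two pushes, which shows how the LPs depend on the future.

## 4 Links and Takes for the TS-stack

For the TS-stack, the nodes of Section 3 are the linked nodes other than the sentinels. The step $\mathit{link}(x)$ is line 26, and $\mathit{take}(x)$ is the successful CAS in line 35.

### 4.1 Invariants of Timestamps and Pools

**Lemma 4.1 (Later calls get larger stamps).** *The relation $<_T$ is a strict partial order on the generated timestamps and $\pm\infty$. If one call of* `newTimestamp` *returns $\tau$ before another starts, and the latter returns $\tau'$, then $\tau<_T\tau'$.*

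*Proof.* The counter `TS` never decreases. Suppose a call returns $[a,h]$. Then $a$ is the first value of `TS` that it reads, and $h+1$ is a value that `TS` holds during the call. Moreover $h+1>a$. In line 21 this is because the two reads differ, in line 23 because the CAS failed, and in line 22 and the atomic variant because $h=a$. So the intervals are nonempty, which makes $<_T$ irreflexive and transitive. A later call starts by reading a value of at least $h+1$. ∎

**Lemma 4.2 (Untaken nodes are not skipped).** *Any node found by* `getYoungest` *has been linked. If $y$ is linked before a call of* `getYoungest` *on its pool starts, and is still untaken when the call returns, then the call finds $y$ or a node linked after $y$.*

*Proof.* Number the nodes of the pool in the order of linking. The sentinel is $0$, and counts here as linked and taken. We prove two invariants, both true initially, by induction on the execution.

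- **(P1)** `top` is a linked node, and every linked node greater than `top` is taken.
- **(P2)** $0.\mathit{next}=0$. For each linked $n>0$, we have $n.\mathit{next}<n$, and every node strictly between the two is taken.

The loops at lines 30 and 41 advance a cursor past a node only after seeing that it is taken. So, as long as (P2) has held, a cursor that started at $t$ and is now at $n$ satisfies
$$n\le t,\quad\text{and every node in } (n,t] \text{ is taken.} \tag{5}$$
Flags are never reset, so such facts remain true. We check the four writes that change `top` or the `next` field of a linked node.

- *Line 26.* The new node is the greatest, which gives (P1). Its `next` field is the value of `top` read in line 25. Only the owner inserts, so no other node has been linked here since that read. Hence (P1) at the read gives (P2) for the new node.
- *Line 36.* The arguments $t,n$ come from one call of `getYoungest`, so they satisfy (5). If the CAS succeeds, the linked nodes greater than $t$ are taken by (P1), and those in $(n,t]$ by (5). This preserves (P1).
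- *Line 37.* Here $n<t$, and (5) gives (P2) for $t$.
- *Line 42.* Here $n>0$, since the caller has linked or taken $n$. By (P2) at line 40 and (5) for the loop, $m<n$ and every node strictly between them is taken.

This proves the invariants, and with them the first claim. For the second, (P1) gives $y\le t$ at line 29, and (5) then gives $y\le n$ throughout the loop. The cursor thus never reaches the sentinel, which is the only node that passes the test in line 31. The call returns a node $n\ge y$. ∎

### 4.2 Atomic and Interval Timestamps

**Lemma 4.3.** *Every execution of the TS-stack satisfies (A1) and (A2).*

*Proof.* A push links at most one node, which is fresh, and does so before returning. A pop takes at most one node, and returns only after doing so, with that node's value. The node was already linked by Lemma 4.2. Flags are never reset, so it is not a sentinel and no other pop takes it. This proves (A1).

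For (A2), let $x$ be taken and let $\mathit{ret}(u_x)<\mathit{link}(y)<\mathit{call}(o_x)$. Then $y\ne x$. Suppose that $y$ is still untaken at time $\mathit{take}(x)$. Let $\tau$ be the timestamp generated by $u_x$, and consider the call of `tryRem` in which $o_x$ takes $x$.

Since $u_x$ returned before $o_x$ was called, the stamp read from $x$ is $\tau$, and $\tau<_T\mathit{sTime}$ by Lemma 4.1. So $x$ is not taken through line 15. The call therefore scans every pool and reaches line 17 with $\mathit{chosen}=x$ and $\mathit{maxT}=\tau$. As $\mathit{maxT}$ only increases,
$$\mathit{maxT}\le_T\tau\quad\text{throughout the scan,} \tag{6}$$
where $\le_T$ is the reflexive closure of $<_T$.

By Lemma 4.2, in the pool of $y$ the scan finds a node $z$ with $\mathit{link}(z)\ge\mathit{link}(y)>\mathit{ret}(u_x)$. The stamp $\mathit{ts}$ read from $z$ is either $\infty$ or the result of a call of `newTimestamp` started after $\mathit{link}(z)$. In both cases $\tau<_T\mathit{ts}$. By (6) and transitivity, the test in line 16 succeeds and sets $\mathit{maxT}$ to $\mathit{ts}$. This contradicts (6). ∎

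**Theorem 4.4.** *The TS-stack is linearizable, both with interval timestamps and with atomic timestamps.*

*Proof.* Combine Lemma 4.3 and Theorem 3.1. ∎

## 5 Discussion, Related and Future Work

**Scope of the theorem.** Theorem 4.4 comprises the main theorems of [4, Appendices B.2.1 and B.2.2], including executions with pending operations. The definition of linearizability in [4] asks that the ordered operations be the downward closure of the returned ones under some relation that the order respects. To obtain this form, cut our order after its last returned operation and use the order itself as the relation. We do not reprove the intermediate statements of [4] about its particular visibility and separability relations, since we do not use those relations.

The proof uses `newTimestamp` only through Lemma 4.1, so it applies to any generator with that property. It also allows each scan to visit the pools in a different order.

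**Comparison with the proof by visibility and separability.** Lemmas 4.1 and 4.2 correspond to the lemmas of [4] on disjoint timestamp generation and on the reachability of untaken nodes. The argument for (A2) is a special case of the reasoning behind their invariant "misses start late", taken for the plain order $<_T$. Beyond these facts, their proof has four further parts:

1. It extends $<_T$ to a "pop-total" order. Transitivity of that order needs a negative transitivity lemma, which follows two pops through the pools and splits on the relative positions of the pools.
2. It characterizes the transitive closure of visibility and separability.
3. It restores elimination pairs one at a time, through a second closure analysis with 25 cases.
4. It extends the resulting partial order to a total one and proves that order sequentially sound.

Theorem 3.1 replaces all four. Incomparable timestamps cause no difficulty because the construction never tries to order pushes by timestamp.

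**Related proofs.** Reducing stack linearizability to a condition on histories is due to Dodds et al. [3] and Haas [5], following the method of [7]. Their condition involves an auxiliary insert–remove relation, which must be constructed and adjusted for the TS-stack. Axiom (A2) refers only to calls, returns and two fixed instructions. Our takes play the role of the commit points of Bouajjani et al. [2], but we need no intermediate transition system. Zhang et al. [10] mechanize two proofs of the TS-stack, using the methods of [3] and [2]. Linearizing an elimination pair as an adjacent push and pop goes back to Hendler et al. [6].

Wen and Song [9] are closest in aim. They also process pops in the order of removal and move a pop past the matched pairs that enclose it, and their scan argument resembles Lemma 4.3. However, their criterion (Theorem 5.1 of the version cited) is not sufficient as stated. For histories without elimination pairs or empty pops, it asks for a list of the pops that respects real time. Each pop's push must be maximal in real-time order among the pushes that returned before the pop was called and are not matched earlier in the list. Now consider
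$$\mathrm{push}(a):[1,2],\quad \mathrm{push}(b):[3,5],\quad \mathrm{push}(c):[4,7],\quad \mathrm{pop}\to a:[6,10],\quad \mathrm{pop}\to b:[8,9].$$
Listing the pop of $b$ first meets the criterion. Yet in any linearization, $b$ is pushed on top of $a$ and so is popped before $a$. The push of $c$ follows that of $a$ and precedes the pop of $b$. Hence $c$ is still above $a$ when $a$ is popped, and no linearization exists.

Axiom (A2) excludes this history, because $c$ must be linked within $(2,6)$ or $(5,8)$ and is never taken. It thus matters that (A2) constrains every node *linked* in the interval, even when its push is still running at the end of it.

**Intervals in other contexts.** The interval from the return of a push to the call of its pop appears in the monitoring algorithm of Abdulla et al. [1] as an *internal segment*. The components of the union of these intervals are their *populated segments*. We borrow both notions. Their algorithm decides linearizability by recursively deleting values and splitting the history. Here the order of takes determines the nesting in advance, so the LPs can be written down directly.

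**Future work.** Our proof has not been mechanized, and Theorem 3.1 may shorten developments such as [10]. It would also be interesting to find a similar construction for the timestamped deque [5].

## A Proof of Linearizability with Empty Pops

This appendix is not needed for Theorem 4.4. It adds the emptiness check of [3], with its usual LP between the two passes over the pools. Let `tryRem` remember, for each pool $P$, the node $t_P$ returned as the second component in line 12. Replace line 18 by

```
for each P in pools
  if P.top ≠ t_P: return ⊥
return EMPTY
```

Every stamp exceeds $-\infty$, so this code is reached only if every call of `getYoungest` in the scan found null. For a pop that returns EMPTY, let $\sigma$ be the time of its last test at line 17.

**Lemma A.1.** *Every node linked before $\sigma$ is taken before $\sigma$.*

*Proof.* Fix a pool $P$, numbered as in Lemma 4.2. We need one more invariant.

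- **(P3)** If some linked node is greater than `top`, then `top` is a taken node other than the sentinel, and all greater linked nodes were taken before it.

This is vacuous initially and after line 26. A successful CAS in line 36 with $n\ne t$ comes after the take of $n$. By (5), the nodes in $(n,t]$ were taken before `getYoungest` returned, hence before $n$. By (P3), the linked nodes greater than $t$ were taken before $t$. So (P3) is preserved.

The scan walked from $t_P$ to the sentinel, so by (5) all nodes up to $t_P$ were taken before $\sigma$. After $\sigma$, the pop reads $t_P$ from `top`. By (P3), every greater node linked by then was taken before $t_P$, hence before $\sigma$. ∎

**Theorem A.2.** *The TS-stack with the emptiness check is linearizable.*

*Proof.* Set aside the pops that return EMPTY. The proofs of Section 4 apply unchanged to the remaining operations, so Theorem 3.1 gives them LPs. By (3) and (4),
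$$W_k\subseteq(\mathit{link}_k,\ \mathit{take}_k+\tfrac12).$$
For the time $\sigma$ of an empty pop and every $k$, Lemma A.1 gives $\sigma<\mathit{link}_k$ or $\mathit{take}_k+1\le\sigma$. Thus $\sigma$ lies in no $W_k$, and the sequential stack is empty at $\sigma$. We take $\sigma$ as the LP of that pop. ∎
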